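\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bff}{\mathbb F}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{K\"ahlerian K3 surfaces which are marked\\ by only one Niemeier lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Nikulin's conjecture that each of the 23 Niemeier lattices with
roots is the only Niemeier lattice which marks some K\"ahlerian K3 surface.
The Picard number $16$ suffices for all 23 lattices, and no such surface has
Picard number less than $12$. Both bounds are sharp. We also solve the
problem in algebraic dimensions one and two.
\end{abstract}

\section{Introduction}

Definite even unimodular lattices entered the theory of K3 surfaces in
Nikulin's paper \cite[Remark 1.14.7]{Nik1} (1979). Kond\=o \cite{Kon} (1998)
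and Hashimoto \cite{Hash} (2012) used those of rank $24$, the Niemeier
lattices $N_1,\dots,N_{24}$, to classify finite symplectic groups and their
actions. In \cite{Nik2} (2011), Nikulin defined a {\it marking} of a
K\"ahlerian K3 surface $X$ by $N_i$. It is a primitive embedding into $N_i$
of a maximal negative definite sublattice of the Picard lattice $S_X$.

The main result of \cite{Nik2} (Theorem 13 there) gives, for each
$i\ne4,10,24$, a K3 surface which can be marked by $N_i$ and by no other
Niemeier lattice. Its examples have Picard numbers from $16$ to $19$. For the
Leech lattice $N_{24}$ there is no such surface, by an argument of Kond\=o.
Nikulin conjectured that such surfaces exist for $N_4=N(A_{24})$ and
$N_{10}=N(2A_{12})$. The same two exceptions appear in the work of Cheng and
Harrison \cite{CH} on umbral moonshine, and as far as we know they have
remained open.

We prove this conjecture, and we find how the answer depends on the algebraic
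dimension $a(X)$ and the Picard number $\rho(X)$. Let $a=0$ or $1$.
{\it A K3 surface of algebraic dimension $a$ which is marked by $N_i$ only
exists if and only if $i\le23-a$. For each such $i$, all Picard numbers from
$16+a$ to $19$ occur. For $N_1$ and $N_4$, no others occur. The least Picard
number which occurs for some $i$ is $12+a$. An algebraic K3 surface can be
marked by all 24 lattices.} See Theorem \ref{main}.

It is also suggested in \cite{Nik2} to mark surfaces without rational curves
by the Leech lattice. We show that this is not always possible.

In Sects. \ref{sec:glue} and \ref{sec:mark}, we recall facts about lattices
and markings, and state the problem in terms of lattices.

In Sect. \ref{sec:four}, we study four lattices of rank $8$. Most of our
Picard lattices are their orthogonal complements in Niemeier lattices. Passing
to a complement of small rank is the idea of the Kneser--Nishiyama method
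\cite{Kne}, \cite{Nish}.

In Sect. \ref{sec:cases}, we give the examples for $N_1,\dots,N_{23}$.

In Sect. \ref{sec:lower}, we prove the lower bounds. They use the cusp form
of Borcherds, Freitag and Weissauer \cite{BFW} and Kneser's neighbours
\cite{Kne}.

In Sect. \ref{sec:final}, we treat algebraic surfaces and collect the results.

\section{Gluing and primitive embeddings of even lattices, according to
\cite{Nik1}}
\label{sec:glue}

{\it We reverse the sign of all forms in \cite{Nik2}.} Thus Niemeier lattices
are positive definite, roots have square $2$, and the K3 lattice has signature
$(19,3)$.

For an even lattice $S$, let $q_S$ be its discriminant form on
$A_S=S^\ast/S$, and let $l(A_S)$ be the minimal number of generators of $A_S$.
We write $S(n)$ for $S$ with the form multiplied by $n$, and $nS$ for the
orthogonal sum of $n$ copies. Let $II_{m,n}$ be the indefinite even unimodular
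lattice of signature $(m,n)$, and $U=II_{1,1}$. The form $u_n=q_{U(n)}$ has
two isotropic generators $e,f$ of order $n$ with $e\cdot f=1/n$.

\begin{theorem} (Sects. 1.6, 1.9, 1.12 and 1.13 of \cite{Nik1}.)

(a) Let $S$ be a primitive non-degenerate sublattice of an even unimodular
lattice $L$, and $K=S^\perp$. There is an isomorphism $\gamma:A_S\to A_K$ with
$q_K\circ\gamma=-q_S$ such that
$$
L=\{x+y\in S^\ast\oplus K^\ast\ |\ \gamma[x]=[y]\}.
$$
In particular, $L$ projects onto $S^\ast$, and $\rk S+l(A_S)\le\rk L$.
Conversely, any such $\gamma$ glues even lattices $S$ and $K$ to an even
unimodular lattice in which both are primitive.

(b) Let $S$ be even of signature $(t_+,t_-)$. If $l_\pm\ge t_\pm$,
$l_+\equiv l_-\pmod 8$ and $\rk S+l(A_S)<l_++l_-$, then $S$ embeds primitively
into some even unimodular lattice of signature $(l_+,l_-)$.

(c) The signature and $q_S$ determine the genus of an even lattice $S$. If $S$
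is indefinite and $\rk S\ge l(A_S)+3$, they determine $S$.
\label{th:nik}
\end{theorem}

\section{Niemeier lattices and markings}
\label{sec:mark}

We number Niemeier lattices by their root lattices as in \cite{Nik2}:
$$
\begin{array}{rlr|rlr|rlr}
i&&h&i&&h&i&&h\\ \hline
1&D_{24}&46&9&3D_8&14&17&4A_6&7\\
2&D_{16}\oplus E_8&30&10&2A_{12}&13&18&4A_5\oplus D_4&6\\
3&3E_8&30&11&A_{11}\oplus D_7\oplus E_6&12&19&6D_4&6\\
4&A_{24}&25&12&4E_6&12&20&6A_4&5\\
5&2D_{12}&22&13&2A_9\oplus D_6&10&21&8A_3&4\\
6&A_{17}\oplus E_7&18&14&4D_6&10&22&12A_2&3\\
7&D_{10}\oplus2E_7&18&15&3A_8&9&23&24A_1&2\\
8&A_{15}\oplus D_9&16&16&2A_7\oplus2D_5&8&24&0&0
\end{array}
$$
Here $h$ is the Coxeter number. A Niemeier lattice $N$ has $24h$ roots
$\beta$, and Venkov's identity \cite[Ch. 18]{CS} says that
\begin{equation}
\sum_\beta(\beta\cdot x)^2=2hx^2,\qquad\mbox{hence}\qquad
\sum_\beta\beta_M^2=2h\rk M,
\label{venkov}
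\end{equation}
where $\beta_M$ is the orthogonal projection of $\beta$ to the span of a
sublattice $M$.

The lattice $N$ is given by its root lattice and its glue code. We use the
codes of \cite[Ch. 16]{CS}, which are also listed in \cite[Sect. 6]{Nik2}. The
minimal vectors of the class $[j]\in A_n^\ast/A_n$ are
$$
\omega_J=\frac{j}{n+1}(1,\dots,1)-\sum_{t\in J}e_t,\qquad
J\subset\{1,\dots,n+1\},\quad |J|=j.
$$
We have $\omega_I\cdot\omega_J=|I\cap J|-|I||J|/(n+1)$. A set $B$ of
coordinates supports a sublattice $A_{|B|-1}$, and $\omega_J$ projects to the
vector $\omega_{J\cap B}$ of its dual.

The Picard lattice $S_X$ of a K3 surface is positive definite (with our sign),
degenerate, or has a vector of negative square, according as $a(X)=0$, $1$ or
$2$; see \cite[Ch. 17]{Huy}. Let $P(X)$ be the set of classes of non-singular
rational curves. Following \cite[Sect. 4]{Nik2}, choose $S\subset S_X$ as
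follows.

If $a(X)=0$, then $S=S_X$.

If $a(X)=1$, then $S_X=S\oplus\bz c$, where $\bz c$ is the kernel of $S_X$,
and $P(X)\cap S$ is a basis of the root system of $S$.

If $a(X)=2$, then $S=\eta^\perp$ for a primitive nef class $\eta$ with
$\eta^2\ne0$.

\noindent
A {\it marking} of $X$ by $N_i$ is a primitive embedding of such an $S$ into
$N_i$ which sends $P(X)\cap S$ into a fixed basis of the root system of $N_i$.
The last condition can always be achieved by the Weyl group of $N_i$
\cite[Sect. 3]{Nik2}, so we shall not mention it again.

We say that a lattice $S$ {\it determines} $N_i$ if $S$ embeds primitively
into $N_i$ and into no other Niemeier lattice. Put $L_1=II_{18,2}$ and
$L_0=L_1\oplus U=II_{19,3}$.

\begin{proposition}
Let $a=0$ or $1$. A K3 surface $X$ with $a(X)=a$ and $\rho(X)=\rho$ which is
marked by $N_i$ only exists if and only if $\rho\le19$ and some primitive
sublattice of $L_a$ of rank at most $\rho-a$ determines $N_i$.
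\label{prop:red}
\end{proposition}

\begin{proof}
Given $X$, the lattice $S$ has rank $\rho-a$ and is unique up to isomorphism.
It is primitive in $L_a$; for $a=1$ we use
$S\cong S_X/\bz c\subset c^\perp/\bz c\cong L_1$. This proves necessity.

Conversely, enlarge the given sublattice to a primitive positive definite
$S\subset L_a$ of rank $\rho-a\le19-a$. Since $\rk S+l(A_S)\le22$, it embeds
primitively into some Niemeier lattice, and this can only be $N_i$. By the
surjectivity of the period map, $S$ comes from a K3 surface with $a(X)=a$; see
\cite[Remark 6, (c1), (c2)]{Nik2}.
\end{proof}

\begin{proposition}
Let $C$ be an irreducible component of the root lattice of $S$. Suppose that
every $x\in S^\ast$ with $x^2<2$ is orthogonal to $C$. Then $C$ is a component
of the root lattice of any Niemeier lattice containing $S$ primitively.
\label{prop:comp}
\end{proposition}

\begin{proof}
A root outside $S$ is outside $S\otimes\bq$. So its projection to $S^\ast$ has
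square less than $2$, and the root is orthogonal to $C$.
\end{proof}

\section{Four lattices of rank $8$ and their orthogonal complements}
\label{sec:four}

The first two lattices are $D_8$ and $2D_4$. Their discriminant forms are
$u_2$ and $u_2\oplus u_2$.

The third is
$$
M_1=A_7+\bz v,\qquad v=\omega_J+x,\quad |J|=4,\quad x\perp A_7,\quad x^2=2.
$$
It has determinant $16$, and $v^2=4$. Its dual consists of the vectors
$z+dx/4$, where $z\in A_7^\ast$ has class $[j]$ and $d$ is an integer with
$d\equiv j\pmod2$. We denote the class of this vector in $A_{M_1}$ by $(j;d)$;
the relation is $(4;4)=0$. The classes $(1;\pm3)$ are isotropic of order $4$
and have product $-1/4$. Hence $q_{M_1}\cong u_4$.

The fourth is
$$
M_2=R+\bz v_1+\bz v_2,\qquad R=2A_3,\quad v_k=\lambda+x_k,
$$
where $\lambda\in R^\ast$ is a minimal vector of the class $([2],[2])$, and
$x_1,x_2$ have square $2$ and are orthogonal to $R$ and to each other. Thus
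$v_k^2=4$, $v_1\cdot v_2=2$, the determinant is $64$, and all roots of $M_2$
lie in $R$. The dual consists of the vectors $z+(d_1x_1+d_2x_2)/4$, where
$z\in R^\ast$ has class $([j],[j'])$ and $d_1\equiv d_2\equiv j+j'\pmod2$. Such
a vector has square $z^2+(d_1^2+d_2^2)/8$. We denote its class by
$(j,j';d_1,d_2)$; the relations are $(2,2;4,0)=(2,2;0,4)=0$. The classes
$(1,0;3,\pm1)$ generate $u_4$, and $(1,\pm1;-2,0)$ generate an orthogonal
$u_2$. Hence $q_{M_2}\cong u_2\oplus u_4$.

Up to signs of the entries and the interchanges $j\leftrightarrow j'$,
$d_1\leftrightarrow d_2$, the 63 non-zero classes of $A_{M_2}$ are as follows.
\begin{equation}
\begin{array}{c|c|c|c}
\mbox{class}&\mbox{number}&\mbox{order}&\mbox{minimal square}\\ \hline
(0,0;2,0)&4&4&1/2\\
(1,0;1,1)&16&4&1\\
(2,0;0,0),\ (0,0;2,2)&2+2&2&1\\
(1,1;0,0),\ (2,0;2,0)&4+4&4&3/2\\
(1,1;2,0),\ (2,0;2,2),\ (2,2;0,0)&8+2+1&2&2\\
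(1,0;3,1)&16&4&2\\
(1,1;2,2)&4&4&5/2
\end{array}
\label{table}
\end{equation}

\begin{proposition}
Each of $K=D_8$, $2D_4$, $M_1$, $M_2$ is the only even positive definite
lattice of rank $8$ with its discriminant form. For the first three,
$O(K)\to O(q_K)$ is surjective.
\label{prop:unique}
\end{proposition}

\begin{proof}
Let $K$ be even, positive definite and of rank $8$, with $q_K=u_n\oplus q'$.
Represent the generators of $u_n$ by $e,f\in K^\ast$, and put $K^+=K+\bz e$ and
$w=nf$. Then $K^+$ is even with discriminant form $q'$, and
$$
K=\{y\in K^+\ |\ y\cdot w\equiv0\bmod n\},\qquad
w^2\equiv0\bmod2n,\qquad w\cdot e\equiv1\bmod n .
$$
We may change $w$ modulo $nK^+$.

For $q_K=u_2$ or $u_2\oplus u_2$, this shows that $K$ is the preimage in $E_8$
of the orthogonal complement of a totally singular subspace of $E_8/2E_8$ of
dimension $1$ or $2$. The group $O(E_8)$ maps onto $O(E_8/2E_8)$, so $K$ is
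unique by Witt's theorem.

For $q_K=u_4$, we have $K^+=E_8$. Its covering radius is $1$, and its deep
holes lie in $\frac12E_8$ \cite[Ch. 4]{CS}. Since $w\notin2E_8$, we may assume
that $w^2<16$, and then $w^2=8$. The primitive vectors of square $8$ form one
orbit of $O(E_8)$, because only one of them is dominant. So $K$ is unique.

For $q_K=u_2\oplus u_4$, take $n=2$. Then $K^+=M_1$. Let $v'\in A_7$ have
coordinates $1,1,-1,-1$ on $J$ and $0$ elsewhere. The vector $v-v'$ has square
$8$ and even products with all of $M_1$. Subtracting a multiple of it, we may
assume that $w\in A_7$. Since $4\mid w^2$, the vector $w$ has $0$, $4$ or $8$
odd coordinates. In the first and last cases, $w\in2A_7+2\bz\omega_J$ has even
products with all of $M_1$, which is impossible. The Weyl group of $A_7$ is
transitive on the remaining classes modulo $2A_7$. So $K$ is unique.

The group $O(q_{D_8})$ has order $2$. The form $q_{2D_4}$ has six
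non-isotropic elements, which form two mutually orthogonal triples, so its
group is $\mathfrak S_3\wr\mathfrak S_2$. Both groups come from symmetries of
the Dynkin diagrams. Finally, $\pm e,\pm f$ are the only isotropic elements of
order $4$ in $u_4$. So $O(u_4)$ has order $4$, and it is generated by the
isometries $-1$ and $x\mapsto-x$ of $M_1$.
\end{proof}

We shall use the following consequence of Theorem \ref{th:nik}(a).

\medskip
\noindent
$(\ast)$ {\it If $K$ is primitive of rank $8$ in a Niemeier lattice and
$q_K\cong u_m\oplus u_n$, $m,n\ge1$, then $K^\perp$ embeds primitively into
$L_1$.}
\medskip

\noindent
Indeed, $K^\perp$ can be glued with $U(m)\oplus U(n)$.

\begin{proposition}
Let $K=D_8$, $2D_4$ or $M_1$ be primitive in a Niemeier lattice $N$. Then
$S=K^\perp$ determines $N$.
\label{prop:three}
\end{proposition}

\begin{proof}
Let $S$ be primitive in a Niemeier lattice $N'$. By Proposition
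\ref{prop:unique}, its complement is isomorphic to $K$, and the two gluing
maps $A_S\to A_K$ differ by an isometry of $K$. Hence $N'\cong N$.
\end{proof}

For $M_2$ we count roots instead.

\begin{proposition}
Let $M_2\subset N$, where the two summands of $R=2A_3$ are supported on sets
of four coordinates in two different components of type $A$. Suppose that each
root of $N$ orthogonal to $R$ is orthogonal to $v_1$ or to $v_2$. Then $M_2$ is
primitive, and all Niemeier lattices which contain $S=M_2^\perp$ primitively
have the same Coxeter number.
\label{prop:M2}
\end{proposition}

\begin{proof}
A root $\beta\in N\setminus R$ has $\beta_R^2=0$ or $3/4$. By \eqref{table},
each isotropic class of order $2$ contains a vector of square $2$ whose
projection to $R^\ast$ has square at least $1$. So none of these classes lies
in $N$, and $M_2$ is primitive.

Let $x\in S^\ast$ have square $1/2$ or $1$. By \eqref{table}, the class
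$\gamma[x]$ contains a vector $y$ of square $2-x^2$, and $\beta=x+y$ is a root
of $N$. If $\beta_R=0$, then the coordinates $d_k=2\beta\cdot v_k$ of $y$ are
even and one of them is zero. This is incompatible with $y^2\in\{1,3/2\}$.
Hence $\beta_R^2=3/4$, and $y$ has the type $(1,0;1,1)$. We obtain a property
of $S$ alone: {\it $S^\ast$ has no vectors of square $1/2$, and its vectors of
square $1$ have order $4$ in $A_S$.} Let $n$ be the number of the latter.

Now let $S$ be primitive in a Niemeier lattice $N'$ with Coxeter number $h'$.
By Proposition \ref{prop:unique}, we can identify its complement with $M_2$.
Let $x+y\in S^\ast\oplus M_2^\ast$ be a root of $N'$ which is neither in $R$
nor orthogonal to $R$. Then $y^2=1$ or $3/2$. So $x^2=y^2=1$, and $y$ has order
$4$, that is, the type $(1,0;1,1)$. Conversely, each $x$ of square $1$ is glued
to a class of this type. Such a class has exactly four vectors $y$ of square
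$1$, and $y_R^2=3/4$ for all of them. Since $R$ has 24 roots, \eqref{venkov}
gives
$$
12h'=24\cdot2+4n\cdot\frac34 .
$$
Thus $h'$ depends only on $S$.
\end{proof}

\section{Sublattices which determine the lattices $N_1$ --- $N_{23}$}
\label{sec:cases}

For each $i\le22$ we give a primitive $K\subset N_i$ of rank $8$ such that
$S=K^\perp$ determines $N_i$. In each case $S$ has rank $16$, and it embeds
primitively into $L_1$ by $(\ast)$.

\medskip

{\bf Case 1.} Take $K=D_8\subset D_{24}$. The proper even overlattices of $D_8$
are isomorphic to $E_8$, which is not contained in $N_1$. So $K$ is primitive,
and Proposition \ref{prop:three} applies.

\medskip

{\bf Cases 2, 3, 5, 7, 9, 11, 12, 14, 16, 19.} Here there are at least two
components of type $D$ or $E$. Take $K=2D_4$ with its summands in two different
components. Each non-zero isotropic class of $A_K$ contains a vector of square
$2$ with non-zero projections to both summands. But a root of $N_i$ lies in one
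component. So $K$ is primitive, and Proposition \ref{prop:three} applies.

\medskip

{\bf Cases 4, 6, 8, 10, 13, 15.} These include the two cases of the conjecture.
The glue codes contain, respectively, the words
$$
[5],\quad[6,0],\quad[8,0],\quad[1,5],\quad[2,4,0],\quad[4,1,1].
$$
Let $v$ be a minimal vector of the word. In each case $v^2=4$, and in some
component $A_n$ the vector $v$ equals $\omega_J$ with $4\le|J|\le n-3$. Take
$A_7\subset A_n$ on four coordinates in $J$ and four outside $J$. Then
$K=A_7+\bz v\cong M_1$.

The classes of order $2$ in $A_{M_1}$ are $(4;0)$ and $(2;\pm2)$. Each contains
a vector of square $2$ whose projection to $A_7^\ast$ has class $[4]$ or $[2]$.
But the roots of $N_i$ project to the classes $[0]$ and $[\pm1]$. So $K$ is
primitive, and Proposition \ref{prop:three} applies.

\medskip

{\bf Cases 17, 18, 20, 21.} The glue codes contain the following pairs of
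words, all of minimal square $4$:
$$
\begin{array}{ll@{\qquad}ll}
4A_6:&[2301],\ [4260];&4A_5\oplus D_4:&[22400],\ [33001];\\
6A_4:&[224004],\ [230110];&8A_3:&[22200020],\ [22000202].
\end{array}
$$
Outside the first two positions, the words of a pair have disjoint supports.
In each of the first two components $A_n$, their entries are $2$ and $j$, in
some order, with $2\le j\le n-1$. The two values of $j$ have the sum $n+1$.

Choose minimal vectors $v_1,v_2$ of the two words so that, in each of these two
components, they equal $\omega_I$ and $\omega_J$ (in some order) with
$I\subset J$, $|I|=2$, $|J|=j$. Take $A_3$ on $I$ and two coordinates outside
$J$. Both vectors project to $\omega_I\in A_3^\ast$. Since
$\omega_I\cdot\omega_J=2-2j/(n+1)$ in $A_n^\ast$, we have $v_1\cdot v_2=2$. Thus
$K=2A_3+\bz v_1+\bz v_2\cong M_2$.

A root of one of the first two components which is orthogonal to $A_3$ is
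orthogonal to $\omega_I$. In any other component, $v_1$ or $v_2$ vanishes. So
Proposition \ref{prop:M2} applies. The lattices $N_{17}$, $N_{20}$, $N_{21}$
are determined by their Coxeter numbers. For $N_{18}$ we must still exclude
$N_{19}=N(6D_4)$. Here $S$ contains the fourth component $A_5$, and $N_{19}$
does not contain $A_5$.

\medskip

{\bf Case 22.} The lattice $N_{22}$ consists of all
$y=(y_1,\dots,y_{12})$, $y_t\in A_2^\ast$, whose classes form a word $[y]$ of
the ternary Golay code. This code is self-dual of minimal weight $6$. The
supports of its words of weight $6$ form the Steiner system $S(5,6,12)$, so two
of them meet in exactly two points. After permuting the coordinates and
changing their signs, we may assume that the code contains
$$
c_\pm:\quad(1,1\,|\,1,1,1,1\,|\,0,0,0,0\,|\,0,0),\quad
(1,-1\,|\,0,0,0,0\,|\,1,1,1,1\,|\,0,0).
$$
We call the two groups of four positions {\it blocks.} Put
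$$
K=\{y\in N_{22}\ |\ y_3=\dots=y_6,\ \ y_7=\dots=y_{10},\ \ y_{11}=y_{12}=0\}.
$$
This is a primitive sublattice of rank $8$. By the minimal weight, its words
are the combinations of $c_\pm$. So $K$ contains $2A_2\oplus2A_2(4)$ with index
$9$, and $\det K=2^8$. Since $2A_2\cong2U$ over $\bz_2$, we get
$q_K\cong u_4\oplus u_4$.

The lattice $S=K^\perp$ contains the last two components $A_2$. We check the
condition of Proposition \ref{prop:comp} for them. Any $x\in S^\ast$ is the
projection of some $y\in N_{22}$, and
$$
x^2=\frac14\sum_{3\le s<t\le6}(y_s-y_t)^2+
\frac14\sum_{7\le s<t\le10}(y_s-y_t)^2+y_{11}^2+y_{12}^2.
$$
Changing $y$ by an element of $K$, we may assume that $0$ is a most frequent
entry of $[y]$ in each block. Non-zero vectors of $A_2^\ast$ have square at
least $2/3$. So a block contributes at least $0$, $1/2$, $2/3$ or $5/6$,
according as it has no non-zero entries, one, two equal ones, or two opposite
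ones.

Suppose that $x^2<2$ and $(y_{11},y_{12})\ne0$. Then one of $[y_{11}]$,
$[y_{12}]$ is non-zero, and $[y]$ has weight at least $6$. If both are
non-zero, the blocks contribute less than $2/3$, and the weight is at most
$2+1+2=5$. So exactly one is non-zero, and the blocks contribute less than
$4/3$. Then the weight can reach $6$ only if $[y_1],[y_2]\ne0$, one block has
one non-zero entry, and the other has two equal ones. Both blocks have non-zero
sums. Orthogonality to $c_\pm$ gives $[y_1]\pm[y_2]\ne0$ for both signs, which
is impossible in $\bff_3$.

Thus any Niemeier lattice containing $S$ primitively has a component $A_2$,
and it is $N_{22}$.

\medskip

{\bf Case 23.} We keep the example of \cite{Nik2}: the Kummer lattice $\Pi$,
which is primitive of rank $16$ in $L_0$ \cite{Nik0}. It is obtained from its
root lattice $16A_1$ by gluing with the first order Reed--Muller code. The dual
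code has minimal weight $4$, so $\Pi^\ast$ has no non-zero vectors of square
less than $2$. By Proposition \ref{prop:comp}, $\Pi$ determines $N_{23}$.

\medskip

We add two examples of smaller rank.

\medskip

{\bf Case 7 in rank 12.} Let $\alpha_1,\dots,\alpha_5$ be the basis of $5A_1$,
and let $\varepsilon\in E_7^\ast$ have square $3/2$. Put
$$
S=(E_7\oplus5A_1)+\bz g,\qquad g=\varepsilon+(\alpha_1+\dots+\alpha_5)/2 .
$$
This is an even lattice of rank $12$ and determinant $16$. Its vectors outside
$E_7\oplus5A_1$ have square at least $4$. By Theorem \ref{th:nik}(b), it embeds
primitively into $L_1$ and into some Niemeier lattice. Let $N$ be any such
Niemeier lattice.

Suppose that $E_7$ lies in a component $E_8$ of $N$. This component contains at
most one $\alpha_k$. So the projection of $g$ to it is $\varepsilon$ or
$\varepsilon+\alpha_k/2$. This projection lies in $E_8^\ast=E_8\subset N$ and
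in $S\otimes\bq$, but not in $S$. This contradicts primitivity.

Hence $E_7$ is a component, and $N=N_6$ or $N_7$. In $N_6$, all $\alpha_k$ lie
in $A_{17}$. Their half-sum has both $1/2$ and $0$ among its coordinates, so it
is not in $A_{17}^\ast$. But it is the projection of $g$. Thus $S$ determines
$N_7$.

\medskip

{\bf Case 21 in rank 14.} Let $Q$ be the extremal even $3$-modular lattice of
rank $14$; see \cite{NV}. We use only that $Q$ is even of minimum $4$ and
$Q^\ast(3)\cong Q$. Thus $A_Q\cong(\bz/3\bz)^7$, and $4/3$ is the only non-zero
square less than $2$ in $Q^\ast$. Since $14+7<22$, the lattice $Q$ embeds
primitively into $L_0$ and into some Niemeier lattice. Let $N$ be any such
Niemeier lattice.

The complement $K=Q^\perp\subset N$ is even of rank $10$, level $3$ and
determinant $3^7$. So is $2A_2\oplus E_6^\ast(3)$. Their theta series are
modular forms of weight $5$ for $\Gamma_1(3)$ with the same values at both
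cusps. This group has no non-zero cusp forms of weight less than $6$. So the
series coincide, and $K$ has exactly $12$ roots. Each of the other $24h-12$
roots of $N$ has $\beta_Q^2=4/3$. By \eqref{venkov},
$$
\frac43(24h-12)=28h,
$$
and $h=4$. Thus $Q$ determines $N_{21}$.

In particular, $Q$ has no roots but has no primitive embedding into the Leech
lattice. For coinvariant lattices of finite symplectic groups, such an
embedding always exists; see \cite{Zheng} and the references there.

\section{Lower bounds for the rank}
\label{sec:lower}

\begin{proposition}
No lattice of rank at most $11$ determines a Niemeier lattice.
\label{prop:12}
\end{proposition}

\begin{proof}
Borcherds, Freitag and Weissauer \cite[Theorems 4 and 6]{BFW} give explicit
rational numbers $c_1,\dots,c_{24}$, all non-zero, such that the combination
$\sum c_i\vartheta_{N_i}$ of Siegel theta series of degree $12$ is a cusp form.
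Thus, for every even positive definite $S$ of rank at most $11$,
$$
\sum_ic_i\,r(S,N_i)=0,
$$
where $r(S,N)$ is the number of isometric embeddings $S\to N$. Let
$r^\ast(S,N)$ count the primitive ones. Then $r(S,N)=\sum r^\ast(S^+,N)$, where
$S^+$ runs over the even lattices with $S\subset S^+\subset S^\ast$. By
induction on $\det S$, we get $\sum_ic_i\,r^\ast(S,N_i)=0$. This sum cannot
have exactly one non-zero term.
\end{proof}

\begin{proposition}
If a primitive sublattice $S\subset L_0$ determines $N_1$ or $N_4$, then
$\rk S\ge16$.
\label{prop:16}
\end{proposition}

\begin{proof}
Let $N=N_1$ or $N_4$, and $K=S^\perp\subset N$. Consider
$W=K/2K\subset N/2N$ with the quadratic form $v^2/2\bmod2$. We must show that
$\dim W\le8$. Let $W_0$ be the subspace of singular vectors in the radical of
the bilinear form on $W$. Let $Z$ be the set of singular vectors of
$W\setminus W_0$.

\medskip

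{\it Step 1: $Z$ spans $W$.} Let $T=S^\perp\subset L_0$. By Theorem
\ref{th:nik}(c), the lattices $K\oplus3U$ and $T\oplus E_8$ are in one genus.
Modulo $2$, the lattice $E_8$ is a sum of four hyperbolic planes. By Witt
cancellation, $W$ contains a hyperbolic plane, so $Z\ne\emptyset$. For $f\in Z$,
put
$$
H_f=\{v\in W\ |\ v\cdot f=1\}.
$$
If $v\in H_f$, then one of $v$, $v+f$ lies in $Z$. Since $H_f$ spans $W$, so
does $Z$.

\medskip

{\it Step 2: each class of $Z$ contains a vector of $N$ of square $4$.}
Represent the class by $v\in K$, and take $y\in K$ with $v\cdot y$ odd.
Replacing $v$ by $v+2y$ if necessary, we have $8\mid v^2$. Kneser's neighbour
$$
N'=N_v+\bz\frac v2,\qquad N_v=\{x\in N\ |\ x\cdot v\ \mbox{is even}\},
$$
is a Niemeier lattice containing $S$. The vectors of $N'\setminus N_v$ have
non-integral products with $y$, so they are not in $S\otimes\bq$. Hence $S$ is
primitive in $N'$, and $N'\cong N$.

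Suppose that $v+2N$ has no vector of square $4$. Let $m$ be the number of roots
in $N\setminus N_v$. We claim that $m=0$ or $m=8h+16$. (This is a case of
Borcherds' count of roots in odd unimodular lattices of rank $24$; cf.
\cite[Ch. 17]{CS}.) If $m>0$, then $N'\setminus N_v$ also contains a root
$\delta$, and $2\delta\in v+2N$. For a root $\beta\in N$ we have
$|2\delta\cdot\beta|\le2$. Indeed, the value $\pm4$ gives $\delta=\pm\beta$, and
the value $\pm3$ gives $(2\delta\mp2\beta)^2=4$. So \eqref{venkov} for
$x=2\delta$ gives $16h=m+4t$, where $t$ counts the roots of $N_v$ with
$\beta\cdot\delta=\pm1$. By \eqref{venkov}, $N'$ has $4h-8$ roots with
$\beta\cdot\delta=\pm1$. The reflection in $\delta$ interchanges those in $N_v$
with those outside $N_v$. Hence $t=2h-4$, which proves the claim.

Use the standard $n=24$ or $25$ coordinates for $D_{24}$ or $A_{24}$. The
differences of the coordinates of a vector of $N$ are integers. Their parities
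define a linear map
$$
p:N/2N\to\bff_2^n/\langle(1,\dots,1)\rangle .
$$
The {\it weight} of an element on the right is the least weight of its two
representatives. Let $j$ be the weight of $p(v)$.

For $N_4$, the map $p$ is injective because $A_{24}$ has odd determinant. So
$j>0$, and $m=2j(25-j)$ is neither $0$ nor $8h+16=216$. For $N_1$, we have
$m=552$ if $v\notin D_{24}$, and $m=4j(24-j)$ if $v\in D_{24}$. This is never
$8h+16=384$. If it is $0$, then $v\equiv2e_1\bmod2N$, and $(2e_1)^2=4$. In all
cases we have a contradiction.

\medskip

{\it Step 3: a fact about codes.} Let $A$ be an affine subspace of
$\bff_2^k/\langle(1,\dots,1)\rangle$ whose elements have weight at most
$s<k/4$. Four words of weight at most $s$ cannot have the sum $(1,\dots,1)$. So
the representatives of least weight form an affine subspace of $\bff_2^k$. It
projects bijectively onto some set of $\dim A$ coordinates, and therefore
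contains a word of weight at least $\dim A$. Thus $\dim A\le s$.

\medskip

{\it Step 4.} The vectors of square $4$ in $N_1$ are $\pm2e_t$ and those of
shape $(\pm1^4,0^{20})$. By Steps 1 and 2, in this case $K\subset D_{24}$, and
the kernel of $p|W$ is contained in $\{0,2e_1\}$. The vectors of square $4$ in
$N_4$ are those of shape $(1^2,(-1)^2,0^{21})$ and $\pm\omega_J$ with $|J|=5$.

Suppose that some $f\in Z$ is represented by a vector with four non-zero
coordinates $\pm1$. Let $F$ be its support, and let $p'$ be $p$ followed by
deleting the coordinates in $F$. Then $p'(f)=0$, so $p'(H_f)=p'(H_f\cap Z)$. If
a vector of square $4$ has odd product with $f$, then its support (or its set
$J$) meets $F$. So the weights in $p'(H_f)$ are at most $3$ for $N_1$, and at
most $4$ for $N_4$. By Step 3, $\dim p'(H_f)$ is at most $3$ and $4$,
respectively. If $p'(v)=p'(v')$ for $v,v'\in H_f$, then $p(v-v')$ is
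represented by a subset of $F$. This subset is even because $(v-v')\cdot f=0$.
So the fibres of $p'|H_f$ have dimension at most $4$ for $N_1$, and at most $3$
for $N_4$. In both cases $\dim H_f\le7$, and $\dim W\le8$.

Now suppose that there is no such $f$. For $N_1$, Steps 1 and 2 give
$\dim W\le1$. For $N_4$, all elements of $p(Z)$ have weight $5$. The sum of two
of them has even weight, so it is not in $p(Z)$. Hence $W/W_0$ has no totally
singular plane, and $\dim W/W_0\le4$. For $f\in Z$, we have $f+W_0\subset Z$,
and Step 3 gives $\dim W_0\le5$. If equality holds, take the two words which
restrict to $11111$ and $11110$ on the five coordinates of Step 3. Both have
weight $5$, so their sum has weight $2$. Then $W_0$ contains the class of a
root, which is not singular. Hence $\dim W_0\le4$, and again $\dim W\le8$.
\end{proof}

\section{Markings and the algebraic dimension}
\label{sec:final}

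Both parts of the next statement extend Kond\=o's device \cite{Kon} of adding
a summand $A_1$ before embedding.

\begin{proposition}
(a) If a primitive sublattice $S\subset L_a$ determines $N_i$, then
$i\le23-a$.

(b) An algebraic K3 surface $X$ can be marked by each of $N_1,\dots,N_{24}$.
\label{prop:dim}
\end{proposition}

\begin{proof}
(a) We have $\rk S+l(A_S)\le22-2a$. By Theorem \ref{th:nik}(b), the lattice
$S\oplus A_{a+1}$ embeds primitively into a Niemeier lattice, which must be
$N_i$. So $N_i$ contains $A_{a+1}$.

(b) The lattice $S_X$ has signature $(\rho(X)-1,1)$, and
$\rk S_X+l(A_{S_X})\le22$. By Theorem \ref{th:nik}(b), $S_X\oplus A_1$ embeds
primitively into $II_{25,1}$. By Theorem \ref{th:nik}(c), the complement of
$A_1$ is isomorphic to $N_i\oplus\langle-2\rangle$ for every $i$. So there is a
primitive embedding $S_X\subset N_i\oplus\langle-2\rangle$.

Put $S=S_X\cap N_i$. It is positive definite, primitive in $N_i$, and has
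corank one in $S_X$. Hence $S=\eta^\perp$ for a primitive $\eta\in S_X$ with
$\eta^2<0$. The nef cone is a fundamental chamber for the group generated by
$-1$ and the reflections in the roots of $S_X$. Composing the embedding with an
element of this group, we may assume that $\eta$ is nef. Then $S\subset N_i$
gives a marking.
\end{proof}

We can now state the result of the paper.

\begin{theorem}
Let $a=0$ or $1$.

(1) A K\"ahlerian K3 surface of algebraic dimension $a$ which is marked by
$N_i$ only exists if and only if $1\le i\le23-a$. An algebraic K3 surface can
be marked by all 24 Niemeier lattices.

(2) For $i\le23-a$, the Picard numbers of these surfaces are exactly the
integers of an interval $\rho_a(i)\le\rho\le19$, and
$$
12+a\le\rho_a(i)\le16+a .
$$

(3) Both bounds are attained: $\rho_a(7)=12+a$ and
$\rho_a(1)=\rho_a(4)=16+a$.

(4) There is a K3 surface of Picard number $14$ which contains no curves and
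is marked by $N_{21}=N(8A_3)$ only.
\label{main}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:red}. The existence statements and the upper
bounds follow from Sect. \ref{sec:cases}, since $L_1$ is primitive in $L_0$.
The lower bounds are Propositions \ref{prop:12} and \ref{prop:16}. The rest of
(1) is Proposition \ref{prop:dim}. For (4), take $X$ with $S_X=Q$. An
irreducible curve on $X$ would give a root of $Q$.
\end{proof}

For $i\ne1,4,7$, we have not determined the exact value of $\rho_a(i)$ between
the two bounds. Part (4) shows that $\rho_0(21)\le14$.

\end{document}
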